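\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\GL}{GL}
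\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Invariant subspaces of valuations]{Invariant subspaces and spectral synthesis for valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knoerr used a Paley--Wiener--Schwartz Theorem to show that the nonzero closed affine invariant spaces of homogeneous, dually epi-translation invariant valuations on convex functions form a chain and have finite codimension. We determine all closed groups of affine maps with uncountable linear part for which this remains true. The special affine group is one of them. We also extend the Paley--Wiener--Schwartz description to all closed subspaces invariant under translations and a linear group $H$, provided that $H$ contains a contraction, is reductive without invariants, or is reductive with one invariant and closed generic orbits. The description fails whenever $H$ has two independent invariants.
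\end{abstract}
\maketitle

\section{Introduction}

Many density results for continuous translation invariant valuations on convex bodies rest on Alesker's Irreducibility Theorem \cite{Alesker}: the valuations of a given degree and parity have no closed $\GL(n,\R)$-invariant subspaces besides the two obvious ones. This article concerns the corresponding question for valuations on convex functions, and in particular the amount of symmetry needed to answer it.

Fix $n\ge2$ and $1\le k\le n$. Let $\Conv(\R^n,\R)$ be the space of finite convex functions with the topology of locally uniform convergence. We write $\VConv_k(\R^n)$ for the space of continuous maps $\mu:\Conv(\R^n,\R)\to\C$ such that
\[
\mu(f\vee f')+\mu(f\wedge f')=\mu(f)+\mu(f'),\qquad \mu(tf+\ell)=t^k\mu(f)
\]
whenever the minimum $f\wedge f'$ is convex, $t\ge0$, and $\ell$ is affine. These spaces are the homogeneous components of the space of continuous dually epi-translation invariant valuations \cite{CLM}. They carry the topology of uniform convergence on compact sets, and the affine group $\Aff(n,\R)$ acts on them by $[\pi(g)\mu](f)=\mu(f\circ g)$. The smooth vectors for the subgroup of translations are called smooth valuations.

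By \cite{KnSupp}, each $\mu\in\VConv_k(\R^n)$ has a Goodey--Weil distribution $\GW(\mu)$. This is the compactly supported symmetric distribution on $(\R^n)^k$ with $\GW(\mu)[f^{\otimes k}]=\mu(f)$ for smooth convex $f$. Its support lies in the diagonal and is called the support of $\mu$. As in \cite{Kn}, we write its Fourier--Laplace transform in the coordinates $w=(w',z)=(w_1,\dots,w_{k-1},z)\in(\C^n)^k$ given by
\[
\F(\mu)[w]=(-1)^kk!\,k^{2k-2}\,\widehat{\GW(\mu)}\Big[\frac{w_1+z}{k},\dots,\frac{w_{k-1}+z}{k},\frac{z-\sum_{j<k}w_j}{k}\Big].
\]
Let $\cP$ and $\cO$ be the rings of polynomials and of entire functions in $z$, and let $\M_k^2$ be the span of the products of two $k$-minors of the matrix $w$. We regard an element $F$ of $\cO\M^2_k$ as an entire map $z\mapsto F(z)=F[\cdot,z]$. Its values lie in the finite dimensional space $X_k$ of polynomials that are quadratic in each column of $w'$.

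\begin{theorem}[Knoerr {\cite[Sections 4 and 5]{Kn}}]\label{thm:PWS}
The map $\F$ takes values in $\cO\M_k^2$. If $A\subset\R^n$ is compact and convex with support function $h_A$, then $\F$ maps the smooth valuations supported in $A$ bijectively onto the functions $F\in\cO\M_k^2$ that satisfy
\begin{equation}\label{eq:PWS}
|F(z)|\le C_N(1+|z|)^{-N}e^{h_A(\Im z)}\quad\text{for every }N.
\end{equation}
\end{theorem}

For $d\ge0$, let $W_d$ consist of those $\mu$ for which the Taylor series of $\F(\mu)$ at $w=0$ has no terms of degree less than $2k+d$. These spaces are closed and have finite codimension.

\begin{theorem}[Knoerr {\cite[Section 6]{Kn}}]\label{thm:Aff}
The nonzero closed $\Aff(n,\R)$-invariant subspaces of $\VConv_k(\R^n)$ are the spaces $W_d$. In particular, an affine invariant subspace is dense if one of its elements is nonzero on some positive semi-definite quadratic form.
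\end{theorem}

The methods of \cite{Kn} have since led to a new proof of the Irreducibility Theorem \cite{HK} and have been adapted to local functionals \cite{KnLoc}. The density theorem for invariant submodules in \cite{KnLoc} again assumes invariance under the whole affine group.

\subsection{Main results}
Our first result identifies the groups for which Theorem~\ref{thm:Aff} holds. We denote the Zariski closure in $\GL(n,\C)$ of a group $H\subset\GL(n,\R)$ by $\bH$. A matrix is a \emph{contraction} if all its eigenvalues have modulus less than $1$.

\begin{maintheorem}\label{main:groups}
Let $G\subset\Aff(n,\R)$ be a closed subgroup with linear part $H$. Assume that $H$ is uncountable, or that $G$ contains all translations and $H$ contains a contraction. The following are equivalent:
\begin{enumerate}
\item Every nonzero closed $G$-invariant subspace of $\VConv_k(\R^n)$ has finite codimension.
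\item The closed $G$-invariant subspaces are totally ordered by inclusion.
\item The nonzero closed $G$-invariant subspaces are the spaces $W_d$.
\item $G$ contains all translations, and either $\bH\supset\SL(n,\C)$, or $k\in\{1,n\}$, $n$ is even, and $\bH$ contains a conjugate of $\Sp(n,\C)\subset\GL(n,\C)$.
\end{enumerate}
\end{maintheorem}

Thus the dilations, on which the proof in \cite{Kn} relies, are not needed. All of Theorem~\ref{thm:Aff} holds for the group of volume preserving affine maps.

Smaller groups, such as the rigid motions or the homotheties, have many more invariant subspaces. The natural question is then whether these can still be described by conditions on the Taylor coefficients of $\F(\mu)$, now at all points of $\C^n$.

\begin{definition}
Let $W\subset\VConv_k(\R^n)$ be a closed translation invariant subspace. An entire map $F:\C^n\to X_k$ \emph{belongs locally to} $\F(W)$ if for all $z\in\C^n$ and $l\in\mathbb N$ there is $\nu\in W$ such that $F-\F(\nu)$ vanishes to order $l$ at $z$. We call $W$ \emph{localizable} if it contains every $\mu$ for which $\F(\mu)$ belongs locally to $\F(W)$.
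\end{definition}

This is the property of spectral synthesis. It exhibits $W$ as an intersection of closed translation invariant subspaces of finite codimension.

Let $\iota(H)$ be the maximal number of algebraically independent $p\in\cP$ with $p(h^Tz)=p(z)$ for all $h\in H$. We call $H$ \emph{reductive} if $\bH$ is reductive and $H$ is the identity component of $\bH\cap\GL(n,\R)$. Connected compact groups and connected semisimple groups are examples.

\begin{maintheorem}\label{main:synthesis}
Let $H\subset\GL(n,\R)$ be a subgroup and $G=H\ltimes\R^n$.
\begin{enumerate}
\item Every closed $G$-invariant subspace $W\subset\VConv_k(\R^n)$ is localizable in each of the following cases:
\begin{enumerate}
\item[(a)] $H$ contains a contraction;
\item[(b)] $H$ is reductive and $\iota(H)=0$;
\item[(c)] $H$ is reductive, $\iota(H)=1$, and the generic orbits of $\bH^T$ in $\C^n$ are closed.
\end{enumerate}
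For compact convex $A$, the map $\F$ is then a bijection from the smooth valuations in $W$ supported in $A$ onto the entire maps that satisfy \eqref{eq:PWS} and belong locally to $\F(W)$.
\item If $\iota(H)\ge2$, there is a proper closed $G$-invariant subspace $W$ such that $\F(\mu)$ belongs locally to $\F(W)$ for every $\mu\in\VConv_k(\R^n)$.
\end{enumerate}
\end{maintheorem}

This gives a complete answer for two classes of groups. If $H$ is reductive and preserves a nondegenerate quadratic form of any signature, then all closed $G$-invariant subspaces are localizable if and only if $\iota(H)=1$. If $H$ is a closed group of Euclidean similarities, this happens if and only if $H\not\subset\mathrm O(n)$ or $H$ is transitive on the unit sphere. In particular, spectral synthesis holds for the rigid motions and for the homotheties, and it fails for the translations alone.

In the cases (a) and (b) the classification is purely algebraic. Let $M=\cP\M^2_k$, with $\GL(n,\C)$ acting by $(hP)[w]=P[h^Tw]$.

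\begin{maintheorem}\label{main:algebraic}
In the cases \textup{(a)} and \textup{(b)}, the map
\[
N\mapsto W(N):=\{\mu\in\VConv_k(\R^n):\F(\mu)\in\cO N\}
\]
is an order isomorphism from the $H$-invariant $\cP$-submodules of $M$ onto the closed $G$-invariant subspaces of $\VConv_k(\R^n)$. In particular, these subspaces satisfy the ascending chain condition. For reductive $H$, the chain condition holds if and only if $\iota(H)=0$.
\end{maintheorem}

\begin{maincorollary}\label{main:density}
Let $W$ be a $G$-invariant subspace. In the cases \textup{(a)} and \textup{(b)}, $W$ is dense if and only if every element of $\VConv_k(\R^n)$ agrees on the positive semi-definite quadratic forms with an element of $W$. In the case \textup{(c)}, $W$ is dense if and only if in addition $\{\F(\mu)(z):\mu\in W\}=\{Q(z):Q\in\M_k^2\}$ for every $z\neq0$.
\end{maincorollary}

Two situations are not settled here. Theorem~\ref{main:groups} does not treat all countable linear parts, and some restriction is necessary there, see Remark~\ref{rem:lattice}. Among reductive groups, Theorem~\ref{main:synthesis} omits those with $\iota(H)=1$ whose generic orbits are not closed.

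For spaces of scalar functions, spectral synthesis was proved on the line by Schwartz \cite{Schwartz} and under rotation invariance by Brown, Schreiber, and Taylor \cite{BST}. Spaces invariant under translations and coordinatewise dilations are treated in \cite{Pinkus}. Gurevich \cite{Gurevich} showed that synthesis fails for the translations of $\R^n$, $n\ge2$, and Theorem~\ref{main:synthesis}~(2) is an equivariant version of his discovery. We do not use these results.

\subsection{Plan of the article}
Section~\ref{sec:prelim} recalls the tools we need and reduces the positive results to statements about vector-valued test functions. These are proved in Section~\ref{sec:test}. The main step is a unitary trick: although $\bH$ does not act on test functions, one may average over a compact form of $\bH$ and multiply by arbitrary functions of exponential type, as long as the final result is a test function. Section~\ref{sec:counter} contains the counterexample, and the remaining proofs are given in Section~\ref{sec:invariant}.

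\section{Preliminaries}\label{sec:prelim}

\subsection{Modules of entire functions}
Let $\A\subset\cO$ be the ring of functions of exponential type, $\D=C_c^\infty(\R^n)$, and $\hat\phi(z)=\int\phi(x)e^{-i\langle z,x\rangle}dx$. For a finite dimensional space $X$ we write $\cO(X)=\cO\otimes X$, and similarly for $\cP$, $\A$, $\D$. The space $\cO(X)$ has the topology of locally uniform convergence. For $\mathcal N\subset\cO(X)$, let $\mathcal N_z$ be the module generated by $\mathcal N$ over the ring $\cO_z$ of germs at $z$. The letter $C$ denotes constants that may change from line to line.

We use the following classical results.
\begin{enumerate}
\item[(E1)] (Cartan \cite{Cartan}.) The modules $\mathcal N_z$ form a coherent sheaf. The closed $\cO$-module generated by $\mathcal N$ consists of all $F$ with $F\in\mathcal N_z$ for every $z$. Finitely generated submodules of $\cO(X)$ are closed. Moreover, $\cO_z$ is faithfully flat over the localization of $\cP$ at $z$, so $\cO N\cap\cP(X)=N$ for every submodule $N\subset\cP(X)$.
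\item[(E2)] (Division, \cite[Theorem 7.6.11]{HoSCV}.) Let $P_1,\dots,P_r\in\cP(X)$ and $F\in\sum\cO P_i$. If $F$ is of exponential type, or the transform of a compactly supported distribution, then $F=\sum Q_iP_i$ with functions $Q_i$ of the same kind.
\item[(E3)] (H\"ormander \cite[Theorem 4.4.2]{HoSCV}.) Let $\varphi$ be plurisubharmonic on $\C^n$ and $\alpha$ a $\bar\partial$-closed $(0,1)$-form. Then $\bar\partial u=\alpha$ has a solution with $\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-\varphi}$, if the right side is finite.
\item[(E4)] (Skoda \cite[Th\'eor\`eme 1]{Skoda}.) Let $\varphi$ be plurisubharmonic and let $(g_i)$ be a sequence in $\cO$ with $|g|^2=\sum|g_i|^2$ locally bounded. If $F\in\cO$ and $\int|F|^2|g|^{-2(n+2)}e^{-\varphi}<\infty$, then $F=\sum Q_ig_i$ with $Q_i\in\cO$ and $\int\sum|Q_i|^2|g|^{-2(n+1)}e^{-\varphi}<\infty$.
\item[(E5)] (Ohsawa--Takegoshi \cite{OT}, for a graph.) Let $\varphi$ be plurisubharmonic on $\C^2$, and let $E,\Theta$ be entire on $\C$ with $\int_\C|\Theta(t)|^2e^{-\varphi(t,E(t))}<\infty$. Then there is an entire $F$ with $F(t,E(t))=\Theta(t)$ and $\int_{\C^2}|F|^2e^{-\varphi}(1+|u-E(t)|^2)^{-2}<\infty$.
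\item[(E6)] (Two constants theorem.) Let $\Omega$ be a connected complex manifold, $S\subset\Omega$ a nonempty real analytic, maximally totally real submanifold, and $K\subset\Omega$ compact. There is $\theta\in(0,1)$ such that $\sup_K|\Phi|\le(\sup_S|\Phi|)^\theta(\sup_\Omega|\Phi|)^{1-\theta}$ for all bounded holomorphic $\Phi$ on $\Omega$.
\end{enumerate}
For the standard facts of invariant theory we refer to \cite{PV}.

If a linear subspace of $\cO(X)$ is stable under multiplication by the functions $e^{-i\langle a,z\rangle}$, $a\in\R^n$, then its closure is an $\cO$-module, because these functions span a dense subspace of $\cO$. By (E1) and Krull's intersection theorem, this closure consists of all maps each of whose finite jets is the jet of an element of the subspace.

\subsection{Valuations and test functions}
The following facts are proved in \cite[Sections 2.2 and 3--5]{Kn}.
\begin{enumerate}
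\item[(V1)] The map $\F:\VConv_k(\R^n)\to\cO(X_k)$ is injective and continuous, with values in $\A(X_k)$. Translation by $a$ multiplies $\F(\mu)$ by $e^{-i\langle a,z\rangle}$, and $\F(\pi(h)\mu)[w]=\F(\mu)[h^Tw]$ for $h\in\GL(n,\R)$.
\item[(V2)] There is a continuous linear map $\Psi:C_c(\R^n)\otimes\M_k^2\to\VConv_k(\R^n)$, given by integration against mixed Monge--Amp\`ere measures, with $\F(\Psi(\phi\otimes Q))=\hat\phi(z)Q[w]$. It maps $\D(\M^2_k)$ onto the smooth valuations.
\item[(V3)] For $\rho\in\D$, the valuation $\rho*\mu=\int\rho(a)\pi(a)\mu\,da$ is smooth and has transform $\hat\rho\,\F(\mu)$. It lies in every closed translation invariant subspace containing $\mu$, and it tends to $\mu$ if $\rho$ runs through a family of mollifiers.
\item[(V4)] The span $M_d$ of the products of $\M_k^2$ with the forms of degree $d$ in $z$ is an irreducible $\GL(n,\C)$-module. Its highest weight is $(d+2,2,\dots,2,0,\dots,0)$, with $k$ nonzero entries.
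\end{enumerate}
In particular, $F$ belongs locally to $\F(W)$ if and only if $F\in\overline{\F(W)}$.

Let $X$ be a finite dimensional rational representation of $\GL(n,\C)$. This group acts on $\cO(X)$ by $(hF)(z)=h\cdot F(h^Tz)$. For real $h$, this is the transform of an action on $\D(X)$ and on compactly supported distributions. We call a closed translation invariant subspace $I\subset\D(X)$ \emph{localizable} if it contains every $\phi$ for which $\hat\phi$ lies in the closure of $\hat I$ in $\cO(X)$.

\begin{lemma}\label{lem:reduction}
Let $W$ be a closed $H\ltimes\R^n$-invariant subspace of $\VConv_k(\R^n)$. Then $I=\{\phi\in\D(\M^2_k):\Psi(\phi)\in W\}$ is closed and $H\ltimes\R^n$-invariant, and $\Psi(I)$ is dense in $W$. If $I$ is localizable, then so is $W$.
\end{lemma}
\begin{proof}
The first assertions follow from (V1)--(V3). Let $\mathrm m:\cO(\M_k^2)\to\cO(X_k)$ be the multiplication map. It is given by a matrix of polynomials, and $\F(\Psi(\phi))=\mathrm m(\hat\phi)$. By (V2) and (V3), $\F(W)_z=\mathrm m(\hat I_z)$. By flatness, the kernel of $\mathrm m$ on germs at $z$ is generated by polynomials $P$ with $\mathrm m(P)=0$. For these, $\hat\rho P\in\hat I$ for all $\rho\in\D$, since $\F$ is injective. Hence $\hat I_z=\mathrm m^{-1}(\F(W)_z)$.

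Suppose that $\F(\mu)\in\overline{\F(W)}$, and write $\rho*\mu=\Psi(\phi)$ with $\phi\in\D(\M_k^2)$. Then $\hat\phi\in\hat I_z$ for all $z$. If $I$ is localizable, we obtain $\rho*\mu\in W$ for every $\rho$, and so $\mu\in W$.
\end{proof}

The counterexample requires a global form of the continuity of $\F$.

\begin{lemma}\label{lem:seminorm}
For fixed $w'$, the seminorm $\mu\mapsto\sup_{z}e^{-|z|^{9/8}}|\F(\mu)[w',z]|$ is continuous on $\VConv_k(\R^n)$.
\end{lemma}
\begin{proof}
Let $B$ be the set of real and imaginary parts of the functions $\exp(-|\zeta|^{10/9}-i\langle\zeta,x\rangle)$ of $x\in\R^n$, where $\zeta\in\C^n$. These functions and their Hessians are locally bounded, uniformly in $\zeta$. Hence there is a smooth convex $f_0$ such that $f_0+B$ consists of convex functions. The sums of at most $k$ elements of $\{f_0\}\cup(f_0+B)$ form a locally bounded, hence relatively compact, set $\mathcal K\subset\Conv(\R^n,\R)$. Multilinearity and polarization give
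\[
|\widehat{\GW(\mu)}[\zeta_1,\dots,\zeta_k]|\le C\exp\Big(\sum_j|\zeta_j|^{10/9}\Big)\sup_{\mathcal K}|\mu|.
\]
In the definition of $\F(\mu)[w',z]$ we have $|\zeta_j|\le|z|+C$, and the claim follows.
\end{proof}

\section{Invariant spaces of test functions}\label{sec:test}

In this section $I\subset\D(X)$ is a closed $H\ltimes\R^n$-invariant subspace, and $\cL$ is the closure of $\hat I$ in $\cO(X)$. Note that $I$ is stable under convolution with compactly supported distributions.

\subsection{A unitary trick}
Let $H$ be reductive and let $U\subset\bH$ be a maximal compact subgroup. The group $\bH$ is connected, and $H$ is maximally totally real in it. Since $h\mapsto hF$ is holomorphic, $\cL$ is $\bH$-invariant. Let $\tilde I$ be the set of all series
\begin{equation}\label{eq:tildeI}
\sum_jQ_j\int_Uu\hat\phi_j\,d\nu_j(u)
\end{equation}
with the following properties for some $a>0$: the $Q_j$ are entire with $|Q_j(z)|\le e^{a|z|}$, the $\phi_j\in I$ are supported in $\{|x|\le a\}$, and the $\nu_j$ are complex measures with $\sum\|\nu_j\|\,\|\phi_j\|_{L^1}<\infty$. This is a $U$-invariant $\A$-submodule of $\cL_\A:=\cL\cap\A(X)$. It contains the elements of $\hat I$ and their $U$-isotypic components. By the Peter--Weyl Theorem, these components span a dense subspace of $\cL$.

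For the trivial group and a single scalar term, the next result goes back to Malgrange \cite{Malgrange}. Testing against Gaussians is the usual way to localize analytic functionals, compare \cite[Section 9.1]{Ho1}.

\begin{proposition}\label{prop:unitary}
If $\phi\in\D(X)$ and $\hat\phi\in\tilde I$, then $\phi\in I$.
\end{proposition}
\begin{proof}
By the Hahn--Banach Theorem and mollification, it suffices to show that $\int\langle\phi,f\rangle=0$ for every $f\in C^\infty(\R^n,X^*)$ that annihilates $I$. For $F$ of exponential type and $t\ge1$ put
\[
k_{F,t}(x)=(2\pi)^{-n}\int_{\R^n}F(\xi)e^{i\langle x,\xi\rangle-\langle\xi,\xi\rangle/4t}\,d\xi .
\]
If $|F(z)|\le e^{b|z|}$, then moving the integration to $\R^n+2itx$ gives
\begin{equation}\label{eq:gauss}
|k_{F,t}(x)|\le e^{-t|x|^2+2bt|x|}\int_{\R^n} e^{b|\xi|-|\xi|^2/4t}d\xi\le e^{C_bt-t|x|^2/2}.
\end{equation}
For a large $L$, to be chosen below, set $f_L=1_{\{|x|\le L\}}f$ and $\Lambda_t(F)=\int\langle k_{F,t},f_L\rangle$. Since $k_{\hat\phi,t}\to\phi$ uniformly, $\Lambda_t(\hat\phi)\to\int\langle\phi,f\rangle$ as $t\to\infty$.

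Write $\hat\phi$ in the form \eqref{eq:tildeI}. Fix a connected, relatively compact open set $\Omega\subset\bH$ containing $U$, and consider the holomorphic functions $\Phi_j(h)=\Lambda_t(Q_j\cdot h\hat\phi_j)$ on $\Omega$. In what follows, $C$ is independent of $j,t,L$, and $C_L$ is independent of $j,t$. By \eqref{eq:gauss},
\[
|\Phi_j|\le C_L\|\phi_j\|_{L^1}e^{Ct}\quad\text{on }\Omega.
\]
For $h\in\Omega\cap H$, the function $\psi=h\phi_j$ belongs to $I$ and is supported in $\{|x|\le C\}$. Moreover,
\[
\Phi_j(h)=\int k_{Q_j,t}(y)\Big(\int\langle\psi(x-y),f_L(x)\rangle dx\Big)dy.
\]
The inner integral vanishes for $|y|\le L-C$, because $I$ is translation invariant. Thus $|\Phi_j|\le C_L\|\phi_j\|_{L^1}e^{Ct-t(L-C)^2/2}$ on $\Omega\cap H$. By (E6),
\[
|\Phi_j|\le C_L\|\phi_j\|_{L^1}e^{Ct-\theta t(L-C)^2/2}\quad\text{on }U,
\]
where $\theta$ does not depend on $j,t,L$. Choose $L$ so large that the exponent is negative. Integrating against $\nu_j$ and summing, we obtain $\Lambda_t(\hat\phi)\to0$.
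\end{proof}

\subsection{Groups without invariants}
The set $N_I=\{P\in\cP(X):\hat\rho P\in\hat I\text{ for all }\rho\in\D\}$ is an $H$-invariant $\cP$-module contained in $\cL$.

\begin{proposition}\label{prop:noinv}
In the cases \textup{(a)} and \textup{(b)} of Theorem~\ref{main:synthesis}, $\cL=\cO N_I$ and $I$ is localizable.
\end{proposition}
\begin{proof}
If $\phi\in\D(X)$ and $\hat\phi\in\cO N_I$, then (E2) shows that $\rho*\phi\in I$ for all $\rho\in\D$, so $\phi\in I$. As $\cO N_I$ is closed, it remains to show that $\hat\phi$ is a limit of elements of $N_I$ for every $\phi\in I$.

In the case (b), the isotypic components of $\cP(X)$ are finitely generated over the ring of invariants, which is $\C$. So the isotypic components of $\hat\phi$ are polynomials. They lie in $\tilde I$, hence in $N_I$ by Proposition~\ref{prop:unitary}. This proves the claim.

In the case (a), let $h\in H$ be a contraction. Choose a norm on $\R^n$ in which $r=\|h\|<1$, and let $b$ be the norm of $h$ on $X$. The eigenvalues of $h$ on the forms of degree $e$ in $\cP(X)$ have modulus at most $br^e$. Hence the generalized eigenspaces of $h$ in $\cP(X)$ are finite dimensional. Let the polynomial $P_\lambda$ be the component of the Taylor series of $\hat\phi$ for the eigenvalue $\lambda$. In coordinates on $\C^n$ and $X$ adapted to $h$, all monomials are generalized eigenvectors. Therefore $\hat\phi=\sum_\lambda P_\lambda$ converges in $\cO(X)$, and it suffices to show that $P_\lambda\in N_I$.

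Choose $l$ with $br^l<|\lambda|$. Write $\phi=v_0+v$, where $\hat v_0$ is the Taylor polynomial of $\hat\phi$ of degree $l-1$. For a smooth function $f$ with Taylor polynomial $T$ of degree $l-1$ at $0$,
\[
\langle v,f\circ h^j\rangle=\langle\phi,(f-T)\circ h^j\rangle=O(r^{jl}).
\]
Thus $\langle h^jv,f\rangle=O((br^l)^j)$. By Hermite interpolation there are polynomials $a_j$ of bounded degree, with coefficients $O(j^C|\lambda|^{-j})$, such that $h^ja_j(h)$ acts on the polynomials of degree less than $l$ as the spectral projection for $\lambda$. The functions $h^ja_j(h)\phi\in I$ are supported in a fixed ball, and they converge as distributions to the distribution with transform $P_\lambda$. After convolution with $\rho\in\D$ they converge in $\D(X)$. Hence $P_\lambda\in N_I$.
\end{proof}

\subsection{Groups with one invariant}
We now assume (c). The ring of invariants is a normal graded domain of dimension one, so it equals $\C[p]$ for a form $p$ of some degree $m$. Each fiber of $p$ contains exactly one closed orbit, which lies in the closure of every orbit in that fiber. Dilations permute the fibers over $\C\setminus\{0\}$ transitively, and generic orbits are closed. Hence each of these fibers is a single orbit. Put $\Sigma=\{p=1\}$.

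\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item Every $U$-finite $F\in\A(X)$ is a finite sum $\sum g_j(p)P_j$, where $P_j\in\cP(X)$ and the $g_j$ are entire with $g_j(p)\in\A$.
\item If $\Delta\in\A$ is $U$-finite and nonzero, then the $\cP$-module generated by $U\Delta$ contains a function $g(p)$ with $g\ne0$ entire.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $F$ is isotypic. The corresponding component of $\cP(X)$ is a finitely generated, graded, torsion free $\C[p]$-module. It therefore has a basis of forms $P_j$, of degrees $d_j$ say. The Taylor term of $F$ of degree $e$ is $F_e=\sum_jc_{je}p^{(e-d_j)/m}P_j$, summed over those $j$ for which the exponent is a nonnegative integer. These $P_j$ are linearly independent on $\Sigma$, since a form vanishing on $\Sigma$ is zero. So there is a compact set $K\subset\Sigma$ with $|c_{je}|\le C\sup_K|F_e|$ for all $j,e$. The claim follows from Cauchy's inequalities.

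(2) Let $\Delta_1,\dots,\Delta_r$ be a basis of the span of $U\Delta$, which is $\bH$-invariant. Their common zero set is invariant, so it misses some fiber $\{p=\lambda\}$, $\lambda\ne0$. By (1) and the Nullstellensatz, $\sum P_i\Delta_i=1$ on this fiber for suitable $P_i\in\cP$. The average of $\sum P_i\Delta_i$ over $U$ lies in $\sum\cP\Delta_i$ and is a nonzero invariant function. By the proof of (1) it has the form $g(p)$.
\end{proof}

\begin{lemma}\label{lem:conductor}
Assume that $I\ne0$.
\begin{enumerate}
\item There is a nonzero $\chi\in\D$ such that $(h\chi)*\phi\in I$ for all $h\in H$ and all $\phi\in\D(X)$ with $\hat\phi\in\cL$.
\item For every closed disc in $\C$ there is an entire function $g$ without zeros in that disc such that $g(p)\in\A$ and $g(p)\cL_\A\subset\tilde I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the maximum over $z$ of $\dim\{F(z):F\in\cL\}$. If $\Delta$ is an $s$-minor of $F_1,\dots,F_s\in\cL$, then Cramer's rule gives $\Delta F=\sum\pm\Delta_iF_i$ for every $F\in\cL$, where the $\Delta_i$ are $s$-minors of $F_1,\dots,F_s,F$. We can achieve $\Delta\ne0$ with $F_i$ from any set that spans a dense subspace of $\cL$.

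Taking $F_i\in\hat I$ and $\hat\chi=\Delta$ proves (1) for $h=1$. The general case follows by invariance. Taking $U$-finite $F_i\in\tilde I$, we find a nonzero $U$-finite $\Delta$ with $\Delta\cL_\A\subset\tilde I$. Both modules are $U$-invariant, so Lemma~\ref{lem:finite}~(2) yields $g\neq0$ with $g(p)\cL_\A\subset\tilde I$. We claim that
\begin{equation}\label{eq:nakayama}
\cL_\A=\tilde I+q\cL_\A\qquad\text{for }q=p-\lambda,\ \lambda\in\C.
\end{equation}
Given this, if $g(\lambda)=0$, then $g(p)/q$ also multiplies $\cL_\A$ into $\tilde I$. Removing finitely many zeros in this way proves (2).

To prove \eqref{eq:nakayama}, let $S_l$ be the set of points $z$ where $(\cL_z:q^{l+1})\ne(\cL_z:q^l)$. It is the support of a coherent sheaf, hence closed. It is also invariant and contained in $\{q=0\}$. Since $\cO_z$ is Noetherian, we can choose $l$ such that $S_l$ misses a point of the closed orbit in this fiber. Then $S_l$ is empty. By (E1), $q^{l+1}F\in\cL$ therefore implies $q^lF\in\cL$.

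Let $N$ be the module of polynomials contained in $\tilde I+q^{l+1}\A(X)$. Expanding the functions $g_j$ of Lemma~\ref{lem:finite}~(1) at $\lambda$, we see that every $U$-finite element of $\tilde I$ lies in $N+q^{l+1}\A(X)\subset\cO N$. Hence $\cL\subset\cO N$, and (E2) gives $\cL_\A\subset\A N\subset\tilde I+q^{l+1}\A(X)$. So every element of $\cL_\A$ has the form $F'+q^{l+1}F$ with $F'\in\tilde I$ and $F\in\A(X)$. Here $q^{l+1}F\in\cL$, so $q^lF\in\cL_\A$, which proves \eqref{eq:nakayama}.
\end{proof}

The functions $g(p)$ need not be transforms of distributions, and the test function $\chi$ may have many zeros. To combine the two parts of the lemma, we cut $\C^n$ along suitable hypersurfaces $|p|=\mathrm{const}$. These are found with the help of a sampling inequality. Let $K=[-\frac1{4l},\frac1{4l}]^l\subset\C^l$.

\begin{lemma}\label{lem:sampling}
There is $c=c(l)>0$ with the following property. Let $D\ge1$, let $K_D\subset\C^l$ be the closed $cD^{-2}$-neighborhood of $K$, and let $S\subset K_D$ contain a point within distance $cD^{-2}$ of each point of $K$. If $\Phi$ is holomorphic on the unit ball with $|\Phi|\le e^D$, then $\sup_{K_D}|\Phi|\le3\sup_S|\Phi|+e^{-D}$.
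\end{lemma}
\begin{proof}
A Taylor polynomial $T$ of degree at most $CD$ satisfies $|\Phi-T|\le e^{-D}/4$ on the ball of radius $1/2$. Markov's inequality gives $|\partial^\alpha T|\le(CD^2)^{|\alpha|}\sup_K|T|$ on $K$. For small $c$ it follows that $|T(v)-T(x)|\le\frac12\sup_K|T|$ whenever $x\in K$ and $|v-x|\le cD^{-2}$. Thus $\sup_{K_D}|T|\le\frac32\sup_K|T|\le3\sup_S|T|$.
\end{proof}

Identify the Lie algebras of $H^T$ and $\bH^T$ with $\R^l$ and $\C^l$. Fix a sequence $v_1,v_2,\dots$ in $K$ whose first $i$ terms are $Ci^{-1/l}$-dense in $K$ for every $i$.

\begin{lemma}\label{lem:shells}
Let $F\in\A$ be nonzero. Put $F_i(z)=i^{-2}F(e^{v_i}z)$ and $|\bF|^2=\sum|F_i|^2$. There are $b>0$ and radii $r_j\to\infty$ such that
\[
\sup_{|z'-z|\le|z|^{-b}}|F(z')|\le|z|^b\,|\bF(z)|
\]
for all $j$ and all $z$ in the shell $T_j=\{z:r_j\le|p(z)|^{1/m}\le r_j+|z|^{-b}\}$.
\end{lemma}
\begin{proof}
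Let $R$ run through the large powers of $2$, and put $D=R^3$. All constants are independent of $R$.

\emph{Step 1: a net in $\Sigma$.} Fix $y_*\in\Sigma$. Every $y\in\Sigma$ with $|y|\le2R$ can be written as
\begin{equation}\label{eq:tame}
y=hy_*,\qquad h\in\bH^T,\quad\|h\|+\|h^{-1}\|\le R^C.
\end{equation}
Indeed, the best such bound is finite because the orbit map is open, and it is a semialgebraic function of $R$. Taking a sufficiently fine net among these matrices $h$, we obtain a set $\Sigma_R\subset\Sigma\cap\{|y|\le2R\}$ of at most $R^C$ points with the following property: for each $y$ as above, $e^vy\in\Sigma_R$ for some $v\in\C^l$ with $|v|\le R^{-15}$.

\emph{Step 2: the radii.} Apply Lemma~\ref{lem:finite}~(2) to a nonzero isotypic component of $F$. We obtain $g\ne0$ such that $\gamma(\zeta)=g(\zeta^m)$ has exponential type and
\begin{equation}\label{eq:gbound}
|g(p(z))|\le C(1+|z|)^C\sup_{u\in U}|F(u^Tz)|.
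\end{equation}
For $y_0\in\Sigma_R$, the function $f(\zeta)=F(\zeta y_0)$ is bounded by $e^D$ for $|\zeta|\le8R^{3/2}$. Call it negligible if $|f|\le e^{-D}$ for $|\zeta|\le R^{3/2}$. Let $Z_R$ be the set of zeros in $|\zeta|\le2R^{3/2}$ of $\gamma$ and of all functions $f$ that are not negligible. By Jensen's formula, $Z_R$ has at most $R^{b_0}$ points for some $b_0$. Put $\eta_R=R^{-b_0-1}$. Dividing out the zeros and applying the Borel--Carath\'eodory inequality gives
\begin{equation}\label{eq:landau}
|\gamma(\zeta)|\ge e^{-R^2},\qquad|f'(\zeta)/f(\zeta)|\le CD/\eta_R
\end{equation}
if $|\zeta|\le R^{3/2}$, $\operatorname{dist}(\zeta,Z_R)\ge\eta_R$, and $f$ is not negligible. The intervals of radius $3\eta_R$ about the moduli of the points of $Z_R$ have finite total length, summed over all $R$. Choose large radii $r_j\to\infty$ outside all of them.

\emph{Step 3: the estimate.} Let $z=\zeta y$ with $y\in\Sigma$, $R/2<|z|\le R$, and $r_j\le|\zeta|\le r_j+\eta_R$. For large $b$, every point of $T_j$ has this form. Note that $|y|\le R$ and $|\zeta|\le CR$. By \eqref{eq:gbound}, \eqref{eq:landau}, and (E6) applied to $h\mapsto F(h^Tz)$, we have $\sup_{v\in K}|F(e^vz)|\ge e^{-CR^2}\ge2e^{-D}$. Apply Lemma~\ref{lem:sampling} to $v\mapsto F(e^vz)$, with $S$ consisting of the first $R^C$ points $v_i$. The lower bound allows us to absorb the error term, and we get
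\begin{equation}\label{eq:along}
e^{-D}+\sup_{v\in\C^l,\,|v|\le R^{-7}}|F(e^vz)|\le R^C|\bF(z)|.
\end{equation}
Now let $|\zeta'-\zeta|\le\eta_R/D$. By \eqref{eq:landau},
\begin{equation}\label{eq:across}
|F(\zeta'y_0)|\le C|F(\zeta y_0)|+e^{-D}\quad\text{for all }y_0\in\Sigma_R.
\end{equation}
Apply Lemma~\ref{lem:sampling} to $v\mapsto F(\zeta'\exp(R^{-7}v)y)$, with $S=\{v\in K_D:\exp(R^{-7}v)y\in\Sigma_R\}$. By Step~1, each point of $K$ is within distance $CR^{-8}$ of $S$. Using \eqref{eq:across} and then \eqref{eq:along}, we obtain
\[
|F(\zeta'e^vy)|\le R^C|\bF(z)|\quad\text{for }v\in\C^l,\ |v|\le R^{-14}.
\]
The map $(\tau,v)\mapsto\tau e^vy_*$ is a submersion at $(1,0)$. Conjugating by the matrix in \eqref{eq:tame}, we see that the points $\zeta'e^vy$ fill a ball of radius $R^{-C}$ about $z$. This completes the proof.
\end{proof}

Correcting cut-off functions by $L^2$-estimates is a standard method in the theory of mean periodic functions, see \cite{BT}. We apply it along the unbounded shells $T_j$.

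\begin{proposition}\label{prop:oneinv}
In the case \textup{(c)} of Theorem~\ref{main:synthesis}, $I$ is localizable.
\end{proposition}
\begin{proof}
We may assume that $I\neq0$. Let $\phi\in\D(X)$ with $\hat\phi\in\cL$. Take $\chi$ from Lemma~\ref{lem:conductor}~(1) and apply Lemma~\ref{lem:shells} to $F=\hat\chi$. Let $\psi$ be the product of $\chi$ with a polynomial, and put $N=n+2$ and $\Theta=\hat\psi^N$. Since $\hat\psi$ is a linear combination of derivatives of $F$, Cauchy's inequalities give $|\Theta|\le C|z|^C|\bF|^N$ on $T_j$, uniformly in $j$. Moreover, $|\Theta|+|\bF|^N\le Ce^{a|\Im z|}$ on $\C^n$ for some $a$.

Let $\kappa:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. The function $\kappa_j(z)=\kappa\big((|p(z)|^{1/m}-r_j)|z|^b\big)$ is smooth. Its gradient is supported in $T_j$ and bounded by $C|z|^C$, uniformly in $j$. Since $|z|\ge r_j/C$ on $T_j$, we can fix $s>n$ so large that
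\[
\int|\Theta\bar\partial\kappa_j|^2|\bF|^{-2N}(1+|z|^2)^{-s}\to0\qquad(j\to\infty).
\]
By (E3) there are $u_j$ with $\bar\partial u_j=\Theta\bar\partial\kappa_j$ and $\int|u_j|^2|\bF|^{-2N}(1+|z|^2)^{-s-2}\to0$. The functions $\Theta_j=\kappa_j\Theta-u_j$ are entire. They converge to $\Theta$ in $L^2$ with the weight $e^{-2a|\Im z|}(1+|z|^2)^{-s-2}$. By the mean value inequality and the classical Paley--Wiener--Schwartz Theorem, $\Theta_j\hat\phi=\hat\phi_j$ for test functions $\phi_j$ that converge in $\D(X)$ to $\psi^{*N}*\phi$.

We claim that $\phi_j\in I$. Choose $g$ as in Lemma~\ref{lem:conductor}~(2) without zeros in the disc of radius $(r_j+1)^m$. Then $|g(p)|$ is bounded below on $\supp\kappa_j$, so
\[
\int|\Theta_j|^2\big(|g(p)|^2+|\bF|^2\big)^{-N}e^{-C|z|}<\infty
\]
for large $C$. By (E4) and the mean value inequality, $\Theta_j=Q_0g(p)+\sum_{i\ge1}Q_iF_i$ with $|Q_i(z)|\le Ce^{C|z|}$, uniformly in $i$. We have $g(p)\hat\phi\in\tilde I$. By the choice of $\chi$, each $F_i\hat\phi$ is the transform of an element of $I$, supported in a fixed ball and of $L^1$-norm $O(i^{-2})$. Hence $\hat\phi_j\in\tilde I$, and the claim follows from Proposition~\ref{prop:unitary}.

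Thus $\psi^{*N}*\phi\in I$. By polynomial approximation this holds for every $\psi\in\D$ supported in the open set $\{\chi\ne0\}$. Letting $\psi$ tend to a point mass, we find that a translate of $\phi$ belongs to $I$.
\end{proof}

\section{Groups with two independent invariants}\label{sec:counter}

In this section we prove Theorem~\ref{main:synthesis}~(2). We construct invariant functions of order less than one that have no common zeros, but all decay faster than exponentially along a piece of a complex curve.

Let $\Pi=\{t\in\C:|\arg t|\le\pi/3\}$ and $\varepsilon(t)=\exp(-\frac23t^{3/2})$, where all powers are principal values. The Airy function has only simple zeros and satisfies $|\Ai|\le C|\varepsilon|$ on $\C$, see \cite[Chapter 11]{Olver}. The Mittag-Leffler function $E(t)=\sum_{j\ge0}(-t)^j/\Gamma(1+4j/3)$ is bounded on $\Pi$, and $E(t)-\frac34\exp((-t)^{3/4})$ is bounded on $\C\setminus\Pi$, see \cite[Section 18.1]{Erdelyi}.

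For $m\ge2$ put $\varphi(t,u)=1+|t|^{4/5}+|u|^{4/(5m)}$. Let $J$ be the vector space of entire functions $F$ on $\C^2$ such that, for some $C$,
\[
|F|\le e^{C\varphi}\ \text{ on }\C^2,\qquad|F(t,E(t))|\le C|\varepsilon(t)|\ \text{ on }\Pi.
\]

\begin{lemma}\label{lem:airy}
The functions in $J$ have no common zero.
\end{lemma}
\begin{proof}
The function $u-E(t)$ belongs to $J$, so we only have to consider points $(t_0,E(t_0))$. On $\Pi$ we have $|\varepsilon|\le1$. For $t=re^{\pm i(\pi/3+\delta)}$ with $0\le\delta\le2\pi/3$,
\[
-\Re t^{3/2}=r^{3/2}\sin\tfrac{3\delta}2\le2r^{3/2}\sin\tfrac{3\delta}4=2r^{3/4}\Re(-t)^{3/4}\le Cr^{3/4}\log(2+|E(t)|).
\]
By Young's inequality, the right side is at most $C(r^{4/5}+\log^{16}(2+|E(t)|))$. Therefore $\log|\varepsilon(t)|\le C\varphi(t,E(t))$ on $\C$.

Let $\Theta=\Ai$ if $\Ai(t_0)\ne0$, and $\Theta=\Ai/(t-t_0)$ otherwise. Then $|\Theta|\le C|\varepsilon|$ and $\Theta(t_0)\ne0$. Apply (E5) with a large multiple of $\varphi$ as the weight. We obtain an entire $F$ with $F(t,E(t))=\Theta(t)$. Since $\log(1+|u-E(t)|)\le C\varphi$ and $\varphi$ has bounded oscillation on unit balls, the mean value inequality gives $|F|\le e^{C\varphi}$. So $F\in J$.
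\end{proof}

Recall that there are nonzero $\rho\in\D$, of a Gevrey class, such that
\begin{equation}\label{eq:gevrey}
|\hat\rho(z)|\le C\exp(C|\Im z|-|z|^{9/10}/C),
\end{equation}
see \cite[Section 1.3]{Ho1}. Multiplying $\rho$ by an exponential, we can arrange that $\hat\rho$ is nonzero at any given point.

\begin{proof}[Proof of Theorem~\ref{main:synthesis}~(2)]
There are algebraically independent invariant forms $p_1,p_2$ of the same degree $m\ge2$. Choose $v\in\R^n$ at which $p_1\ne0$ and $dp_1\wedge dp_2\ne0$. Passing to linear combinations, we may assume that $p_1(v)=1$ and $p_2(v)=0$. There is a holomorphic curve $\sigma$, defined near $0\in\C$, with $\sigma(0)=v$, $p_1(\sigma(y))=1$, and $p_2(\sigma(y))=y$. For large $R$, the map
\[
c(t)=t\,\sigma(E(t)/t^m)
\]
is holomorphic near $\Pi_R=\Pi\cap\{|t|\ge R\}$. On $\Pi_R$ it satisfies
\[
p_1(c(t))=t^m,\qquad p_2(c(t))=E(t),\qquad c(t)=tv+O(1/|t|).
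\]
Let $W'$ be the space of all $\mu$ such that for every $h\in H$ there is $C$ with
\[
|\F(\mu)(h^Tc(t))|\le Ce^{C|t|}|\varepsilon(t)|\quad\text{on }\Pi_R.
\]
By (V1), $W'$ is $G$-invariant. Let $W$ be its closure.

\emph{Every $\F(\mu)$ belongs locally to $\F(W)$.} Fix $z_0\in\C^n$. For $F\in J$ put
\[
F^\sharp(z)=\prod_{\omega^m=1}F(\omega t,p_2(z)),\qquad\text{where }t^m=p_1(z).
\]
This is an invariant entire function with $|F^\sharp(z)|\le Ce^{C|z|^{4/5}}$, and $|F^\sharp(c(t))|\le Ce^{C|t|}|\varepsilon(t)|$ on $\Pi_R$. By Lemma~\ref{lem:airy}, we can choose $F$ to be nonzero at finitely many given points, so we may assume that $F^\sharp(z_0)\ne0$. Take $\rho$ as in \eqref{eq:gevrey} with $\hat\rho(z_0)\neq0$. Then $F^\sharp\hat\rho=\hat\chi$ for some $\chi\in\D$, and $\chi*\mu\in W'$ for every $\mu\in\VConv_k(\R^n)$. As $\hat\chi(z_0)\ne0$, we get $\F(\mu)\in\F(W)_{z_0}$. The claim follows from (E1).

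\emph{$W$ is a proper subspace.} Fix $Q\in\M_k^2$ and $w'$ with $Q[w',v]\ne0$, and put
\[
g_\mu(t)=\F(\mu)[w',c(t)]\,\varepsilon(t)^{-1}\exp(-t^{5/4}).
\]
On $\Pi$ we have $\Re t^{5/4}\ge\cos(5\pi/12)|t|^{5/4}$. So for $\mu\in W'$ the function $g_\mu$ decays rapidly in $\Pi_R$, and
\begin{equation}\label{eq:cauchy}
g_\mu(a)=\frac1{2\pi i}\int_{\partial\Pi_R}\frac{g_\mu(t)}{t-a}\,dt\qquad\text{for real }a\ge2R.
\end{equation}
On the two rays in $\partial\Pi_R$ we have $|\varepsilon|=1$. Since $9/8<5/4$, Lemma~\ref{lem:seminorm} shows that $\mu\mapsto\int_{\partial\Pi_R}|g_\mu||dt|$ is a continuous seminorm on $\VConv_k(\R^n)$. Hence \eqref{eq:cauchy} holds for all $\mu\in W$, and $g_\mu$ is bounded on $[2R,\infty)$ for these $\mu$.

Let $\phi\in C_c(\R^n)$ be the convolution square of $e^{x_1+\dots+x_n}1_{[0,1]^n}$. Then
\[
|\hat\phi(z)|=\prod_j\Big|\frac{e^{1-iz_j}-1}{1-iz_j}\Big|^2\ge C^{-1}(1+|z|)^{-2n}\quad\text{for }|\Im z|\le\tfrac12.
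\]
For $\mu=\Psi(\phi\otimes Q)$ and large $a$, it follows that $|g_\mu(a)|\ge C^{-1}a^{-2n}\exp(\frac23a^{3/2}-a^{5/4})$. This is unbounded, so $\mu\notin W$.
\end{proof}

\section{Invariant subspaces of valuations}\label{sec:invariant}

\subsection{Classification and density results}

\begin{proof}[Proof of Theorem~\ref{main:synthesis}~(1)]
By Lemma~\ref{lem:reduction} and Propositions~\ref{prop:noinv} and~\ref{prop:oneinv}, $W$ is localizable. If $F$ belongs locally to $\F(W)$, then $F\in\overline{\F(W)}\subset\cO\M^2_k$. If $F$ also satisfies \eqref{eq:PWS}, then by Theorem~\ref{thm:PWS} it equals $\F(\mu)$ for a unique smooth valuation supported in $A$, and $\mu\in W$ by localizability. The converse is contained in Theorem~\ref{thm:PWS}.
\end{proof}

Let us verify the two consequences stated after the theorem. By a theorem of Luna \cite{Luna}, a reductive group that preserves a nondegenerate quadratic form has closed generic orbits. This gives the first one. A closed group of similarities either contains a contraction or is a compact subgroup of $\mathrm O(n)$. If such a compact group is transitive on the sphere, then so is its identity component, which therefore satisfies (c). Otherwise there is an invariant form that is not constant on the sphere, because invariants separate the real orbits. This form is algebraically independent of $\langle z,z\rangle$, so $\iota(H)\ge2$.

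\begin{proof}[Proof of Theorem~\ref{main:algebraic}]
The space $W(N)$ is closed and $G$-invariant. By (V2), $\F(W(N))$ contains $\hat\rho P$ for all $\rho\in\D$ and $P\in N$. Hence $\overline{\F(W(N))}=\cO N$, and $N$ is the set of polynomials in this module by (E1). So the map is an order embedding.

Let $W$ be closed and $G$-invariant. In the notation of Lemma~\ref{lem:reduction}, put $N=\mathrm m(N_I)$. Proposition~\ref{prop:noinv} gives $\overline{\F(W)}=\cO N$. Since $W$ is localizable, $W=W(N)$. The chain condition follows because $M$ is a Noetherian module.

Finally, suppose that $H$ has a nonconstant invariant form $p$. Let $V_j$ be the space of all $\mu$ such that $\F(\mu)$ vanishes on $\{p=2^l\}$ for every $l\ge j$. These spaces are closed and $G$-invariant, and they increase with $j$. For $\rho$ as in \eqref{eq:gevrey} and $Q\in\M_k^2$, the function $\hat\rho\,Q\prod_{l>j}(1-2^{-l}p)$ is the transform of an element of $V_{j+1}$. For suitable $\rho$ and $Q$, this element is not in $V_j$. So the chain condition fails.
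\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:density}]
Since $\overline W$ is localizable, $W$ is dense if and only if $\F(W)_z=(\M_k^2)_z$ for all $z$. By Nakayama's Lemma, this can be tested modulo the maximal ideal of $\cO_z$.

At $z=0$, the condition says that the Taylor terms $\mu^0$ of degree $2k$ of the functions $\F(\mu)$, $\mu\in W$, exhaust $\M_k^2$. Up to a constant factor,
\[
\mu^0[w_1,\dots,w_k]=\GW(\mu)[\langle w_1,\cdot\rangle^2\otimes\dots\otimes\langle w_k,\cdot\rangle^2].
\]
By polarization, $\mu^0$ and the restriction of $\mu$ to positive semi-definite quadratic forms determine each other. Moreover, every element of $\M_k^2$ equals $\mu^0$ for some valuation $\mu$, by (V2). This gives the first condition of the corollary.

For $z\ne0$, the dimension of $\{Q(z):Q\in\M^2_k\}$ is constant, by $\GL(n,\C)$-equivariance. So these spaces form a vector bundle, and $(\M^2_k)_z$ is its module of germs of sections. This gives the second condition.

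In the cases (a) and (b), write $\overline W=W(N)$. The support of $M/N$ is closed and invariant under $\bH^T$. If it is nonempty, it therefore contains $0$. So the condition at $z=0$ suffices.
\end{proof}

\subsection{Proof of Theorem~\ref{main:groups}}
We need a source of invariant subspaces of infinite codimension.

\begin{lemma}\label{lem:zeroset}
Let $Z\subset(\C^n)^k$ be stable under $w\mapsto h^Tw$ for $h\in H$ and under rescaling of the last column. Suppose that $Z$ contains a matrix of rank $k$ and that some nonzero $P\in M$ vanishes on $Z$. Then $W=\{\mu:\F(\mu)|_Z=0\}$ is a nonzero closed $H\ltimes\R^n$-invariant subspace of infinite codimension.
\end{lemma}
\begin{proof}
By (V1), $W$ is closed and invariant. By (V2), it contains the valuations with transforms $\hat\rho P$, $\rho\in\D$. Let $(w',z)\in Z$ have rank $k$. The map sending $\mu$ to the function $\zeta\mapsto\F(\mu)[w',\zeta z]$ vanishes on $W$. It has infinite rank, because its image contains $\zeta^2\hat\rho(\zeta z)$ for every $\rho\in\D$.
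\end{proof}

Suppose that $\bH^T$ is transitive on the projective space $\mathbb P(\C^n)$. Then so is its identity component, which is therefore irreducible, and hence reductive with scalar center. By the classification of transitive actions on complex projective spaces \cite{Onishchik}, the derived group $\mathbf S$ of the identity component of $\bH$ is $\SL(n,\C)$ or a conjugate of $\Sp(n,\C)$. It is defined over $\R$. Let $S$ be the identity component of its real points and $\mathfrak s$ the Lie algebra of $S$. Then $S$ is reductive with $\iota(S)=0$.

Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak h$ its linear part. If $H$ is uncountable, then $\mathfrak h\ne0$, since $G$ has countably many components. The complexification of $\mathfrak h$ is normalized by $H$. It is thus an ideal in the Lie algebra of $\bH$, which lies in $\mathfrak s_\C\oplus\C\,\mathrm{Id}$. As $\mathfrak s_\C$ is simple, we conclude:
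\begin{equation}\label{eq:dichotomy}
\text{if $H$ is uncountable, then }\mathfrak h\supset\mathfrak s\text{ or }\mathfrak h=\R\,\mathrm{Id}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main:groups}]
Clearly (3) implies (2).

(2)$\Rightarrow$(1). The spaces $W_d$ have trivial intersection. So a nonzero closed invariant subspace is not contained in some $W_d$. By (2), it contains this $W_d$.

(1)$\Rightarrow$(4). If $\bH^T$ is not transitive on $\mathbb P(\C^n)$, then it has a proper closed orbit. Let $Z$ consist of all $(w',z)$ with $z$ in the cone over this orbit. Lemma~\ref{lem:zeroset} applies and contradicts (1). So $\mathbf S$ is defined as above.

Suppose that $2\le k\le n-1$ and that $\mathbf S^T$ is the symplectic group of a form $\omega$. Then $H^T$ preserves $\omega$ up to scalars. The set
\[
Z=\{(w',z):\omega(w_j,z)=0\text{ for all }j<k\}
\]
contains matrices of rank $k$, because $k\le n-1$. Let $\Delta[w]$ be the value of the $k$-form $\omega(\cdot,z)\wedge dx_1\wedge\dots\wedge dx_{k-1}$ on $(w_1,\dots,w_{k-1},z)$. Then $\Delta^2\in M$, and $\Delta$ vanishes on $Z$. For generic $z$, this $k$-form is nonzero and decomposable, and $z$ is not in its kernel because $dx_1(z)\ne0$. So $\Delta\ne0$, and Lemma~\ref{lem:zeroset} again contradicts (1). This proves the condition on $\bH$ in (4).

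It remains to show that $G$ contains the translations if $H$ is uncountable. The subspace $\mathfrak g\cap\R^n$ is $H$-invariant, so it is $\R^n$ or $0$. Suppose that it is $0$, so that $\mathfrak g\cong\mathfrak h$. We use \eqref{eq:dichotomy}. If $\mathfrak h\supset\mathfrak s$, then the affine vector fields in $[\mathfrak g,\mathfrak g]\cong\mathfrak s$ have a common zero $x_0$ by Whitehead's Lemma. This zero is unique, since $S$ fixes no nonzero vector. If $\mathfrak h=\R\,\mathrm{Id}$, then $\mathfrak g$ is spanned by a vector field $x-x_0$. In both cases $G$ fixes $x_0$, so it commutes with the reflection in $x_0$. The two eigenspaces of this reflection in $\VConv_k(\R^n)$ are closed and $G$-invariant. By (V2), both are infinite dimensional, which contradicts (1).

(4)$\Rightarrow$(3). The group $\bH^T$ is transitive on $\mathbb P(\C^n)$. By the hypothesis and \eqref{eq:dichotomy}, $H$ contains a contraction or the group $S$. Let $W\neq0$ be closed and $G$-invariant. Theorem~\ref{main:algebraic} gives $W=W(N)$, where $N$ is the module of polynomials in $\overline{\F(W)}$. This module is $H$-invariant. Since $M$ is a sum of finite dimensional rational representations, $N$ is also $\bH$-invariant.

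By (V4), the spaces $M_d$ are irreducible and pairwise inequivalent under $\SL(n,\C)$. If $k=1$ or $k=n$, they are the symmetric powers of $\C^n$ of degree $d+2$ or $d$, respectively, so the same is true under $\Sp(n,\C)$. Hence $N$ is a sum of some of the spaces $M_d$. Being a nonzero $\cP$-module, it equals $\bigoplus_{j\ge d}M_j$ for some $d$. The closure $\cO N$ of this module consists of the elements of $\cO\M^2_k$ without Taylor terms of degree less than $2k+d$. Thus $W=W_d$.
\end{proof}

\begin{remark}\label{rem:lattice}
The group $\SL(n,\Z)\ltimes\R^n$ satisfies \textup{(4)} but not \textup{(1)}. Indeed, the valuations with $\F(\mu)(z)=0$ for all $z\in\Z^n$ form a closed invariant subspace of infinite codimension, and it contains those with transforms $\sin(\pi z_1)\hat\rho(z)Q[w]$. If the dilation by $2$ is added to this group, then Theorem~\ref{main:groups} applies, and only the spaces $W_d$ remain.
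\end{remark}

\end{document}
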